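# Exact crossover between the empty-lattice and infinite-volume limits of interacting fermions in 1D optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions released from one half of an optical lattice carry a steady current if the density is kept fixed as the lattice grows, but not if the particle number is. We determine the passage between these limits for a dilute repulsive gas, with no mean-field approximation. For any repulsion of finite range with a nonzero on-site part, the averaged current of $N_p$ particles on $N$ sites is asymptotic to a universal constant times $N_p(N_p+1)(2N_p+1)N^{-5/2}$ when $N_p\ll\sqrt N$. At $N_p\sim\sqrt N$ it follows an explicit crossover function, and we also obtain the counting statistics. For the Hubbard chain we prove that the current persists to arbitrarily long times at fixed small density. To leading order it is twice the noninteracting current, however weak the repulsion.

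---

A lattice gas can be made large in two ways. The density is fixed in the infinite-volume limit (IVL), and the particle number is fixed in the empty-lattice limit (ELL). Cold atoms can realize both. Chien and Di Ventra [1] proposed to tell them apart by releasing a Fermi sea from one half of a chain. For free fermions they found a current plateau in the IVL and argued that a single particle gives a current of order $N^{-3/2}$. Their simulations showed a crossover near filling $1/16$. They included interactions at the Hartree–Fock level, for a completely filled half chain.

The free problem is now well understood. Its steady currents and correlations are known on the lattice [2], as are determinant formulas for the counting statistics [3]. Gouraud, Le Doussal and Schehr computed the exact time-dependent kernel in the continuum [4], a many-fermion form of diffraction in time [5].

Less is established with interactions. The Hubbard chain has been treated at infinite repulsion [6], and at finite repulsion by generalized hydrodynamics, which assumes local equilibration [7]. The idea that a dilute repulsive gas behaves like spinless fermions goes back to Girardeau and to Ogata and Shiba [8]. For the ground-state energy of continuum gases it was proved by Agerskov, Reuvers and Solovej [9].

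Here we derive the transferred charge from the interacting Schrödinger equation, in the ELL, across the crossover and in the IVL. The limiting formulas are those of free spinless fermions. The new result is that they govern the interacting chain, with vanishing relative error and with no bound on the particle number. The first two regimes do not require integrability.

We use $N=2L$ sites $-L<x\le L$ and set the hopping and $\hbar$ to one. Let $c_{x\sigma}=0$ outside the chain, $\nabla c_x=c_{x+1}-c_x$, $n_x=n_{x\uparrow}+n_{x\downarrow}$, $D_x=n_{x\uparrow}n_{x\downarrow}$ and $T_x=\sum_\sigma(\nabla c_{x\sigma})^\dagger\nabla c_{x\sigma}$. The Hamiltonian is
$$H=\sum_xe_x,\qquad e_x=T_x+UD_x+\sum_{r=1}^Rv_rn_xn_{x+r},\tag{1}$$
with fixed $U>0$, $v_r\ge0$ and $R\ge1$. The Hubbard chain has $v=0$.

Let $\mathcal N=\sum_xn_x$. The initial state $\Omega$ is any minimizer of $H-k^2\mathcal N$ among states confined to $x\le0$, with a definite particle number $N_p\ge1$. Call the minimum $E_L$. The state evolves as $\psi(t)=e^{-iHt}\Omega$, and the transferred charge is $Q(t)=\langle N_+\rangle_t$, where $N_+=\sum_{x>0}n_x$.

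Define $\Phi$ by $\Phi(0)=0$ and
$$\Phi'(\tau)=\frac1{2\pi^{3/2}}\int_0^\tau\Big(1-\frac u\tau\Big)\cos\Big(u-\frac\pi4\Big)\frac{du}{\sqrt u}.\tag{2}$$
Then $\Phi(\tau)\simeq2\sqrt2\,\tau^{3/2}/(9\pi^{3/2})$ as $\tau\to0$, and $\Phi(\tau)\simeq\tau/2\pi$ as $\tau\to\infty$. The symbol $\simeq$ means that the ratio tends to one.

**Theorem.** *Let $k\to0$, with $L$ and $t$ depending on $k$ in any way. Then $N_p\to\infty$ if and only if $kL\to\infty$, and in that case $k\simeq\pi N_p/L$. Moreover:*

*(a) If $t\to\infty$ and $k^2t\to0$, then*
$$Q(t)\simeq\frac{\sqrt2\,\pi^{3/2}}9\,N_p(N_p+1)(2N_p+1)\,\frac{t^{3/2}}{L^3}.$$

*(b) If $kL\to\infty$ and $k^2t\to\tau\in(0,\infty)$, then $Q(t)\to\Phi(\tau)$ and*
$$\langle e^{izN_+}\rangle_t\to\det\big[1+(e^{iz}-1)1_+\gamma_\tau1_+\big].$$
*Here $1_+$ restricts to the positive half-line, $\gamma_\tau=e^{i\tau\partial^2}Pe^{-i\tau\partial^2}$, and $P$ projects on the Dirichlet modes of the negative half-line with momentum below one.*

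*(c) If $v=0$, $k^2t\to\infty$ and $kt/L\to0$, then $Q(t)\simeq k^2t/2\pi$.*

Thus the dilute Hubbard chain obeys the single law $Q(t)\simeq\Phi(k^2t)$ for $N_p\gg1$ and $1\ll t\ll L/k$. The theorem also covers one species, including the free gas of Ref. [1], by restricting every step to spin up.

Up to a negligible shift, Ref. [1] averages the current over $N/4<t<N/2$. For this average, part (a) gives
$$\langle I\rangle\simeq\frac{4(4-\sqrt2)\pi^{3/2}}9\,\frac{N_p(N_p+1)(2N_p+1)}{N^{5/2}},\qquad N_p\ll\sqrt N,\tag{3}$$
which corrects the exponent $3/2$. Part (b) gives
$$\langle I\rangle\simeq\frac{2k^2}\tau\Big[\Phi(\tau)-\Phi\Big(\frac\tau2\Big)\Big],\qquad\tau=\frac{2\pi^2N_p^2}N.\tag{4}$$
The plateau therefore forms at $N_p\sim\sqrt N$, and the threshold $1/16$ depends on the lattice size.

Below, $k$ is small, and $\lesssim$ hides constants independent of $k$, $L$ and $t$. It is also used for operators. We pass to subsequences freely, since all limits will be identified uniquely.

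***Local energy and close pairs –*** We need three elementary facts.

First, let $C_x$ project on configurations with at least two particles in $\Delta_x=\{x,\dots,x+R\}$. Then
$$C_x\lesssim\sum_{y\in\Delta_x}e_y.\tag{5}$$
Indeed, the only such state without kinetic energy inside $\Delta_x$ is the doubly occupied constant orbital, and it has on-site energy. The same holds for any fixed window length.

Second, let $N_B$ be the particle number in a block $B$ and $T_B$ the kinetic energy of its inner bonds. Filling the Neumann levels gives
$$(N_B-2)_+^3\lesssim|B|^2T_B.\tag{6}$$
With the discrete Sobolev inequality, this gives $n_x\lesssim|B|^{-1}+|B|T_B$ for $x\in B$.

Third, for $0\le\theta_x\le1$ let $X[\theta]$ be the normal-ordered operator $X$ with $c_x$ replaced by $\theta_xc_x$. Its expectation is that of $X$ in another state, confined to the support of $\theta$. That state arises by losing particles with probability $1-\theta_x^2$ [10].

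Fix $\ell\ge1/k$. Let $b_x=\beta(x/\ell)$, where $\beta$ is smooth and nondecreasing, equal to $1/2$ for $\xi\ge0$ and to $1/|\xi|$ for $\xi\le-4$. Set
$$W=2k^2\sum_x\min(x_+/\ell,1)\,n_x,\qquad K=H-k^2\mathcal N+W-E,\qquad\mathcal E=\sum_xb_x^2(e_x+k^2n_x),$$
where $E$ makes the lowest eigenvalue of $K$ zero. The bond current $j_x=i\sum_\sigma c^\dagger_{x+1,\sigma}c_{x\sigma}+\mathrm{h.c.}$ satisfies $\pm kj_x\le T_x+k^2n_x$.

**Lemma 1.** *We have $\mathcal E\lesssim K+k^3\ell$, $\ 0\le E_L-E\lesssim k^3\ell$, and $\pm i[H,K]\lesssim(k/\ell)\mathcal E$. Consequently $\langle K+\mathcal E\rangle_t\lesssim k^3\ell$ for $t\le\ell/k$.*

*Proof.* Take $\theta=\sqrt{1-b^2}$, so that $K[\theta]\ge0$. The operator $T_x$ differs from $T_x[\theta]+T_x[b]$ by at most $\frac12[(\nabla\theta_x)^2+(\nabla b_x)^2](n_x+n_{x+1})$. These gradients vanish for $x\ge0$ and are $O(kb_x)$ elsewhere. The interaction in $e_x$ loses at least a fraction $b_x^2$. Hence, for some constant $c$,
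$$K\ge K-K[\theta]\ge\tfrac12\mathcal E-ck^2\sum_{x\le\ell}b_x^2n_x.$$
Apply (6) on blocks of length $\epsilon/k$ with $\epsilon$ small and fixed. The last term is then at most $\frac14\mathcal E+O(k^3\ell)$, which proves the first bound.

Clearly $E\le E_L$. Conversely, localize the ground state of $K$ with $\theta_x=\min(x_-/\ell,1)$. This gives a trial state for $E_L$ at a cost $O(\langle\mathcal E\rangle)=O(k^3\ell)$.

Finally, $i[H,K]$ is a sum of currents $j_x$ over $0\le x\le\ell$, with coefficients at most $2k^2/\ell$. Gronwall's inequality, started from $\langle K\rangle_0=E_L-E$, completes the proof. ∎

Put $\bar e=\sup_{t'\le t}\sum_{x\ge1}\langle e_x\rangle_{t'}$. For $M(t')=\sum_x\min[(x-1)_+/r,1]^2\langle n_x\rangle_{t'}$, Cauchy–Schwarz gives $|\dot M|\le(4/r)(M\bar e)^{1/2}$. Therefore, for $r,t\ge1$,
$$\sum_{x>r}\langle n_x\rangle_t\lesssim\frac{t^2}{r^2}\,\bar e,\qquad\sup_{t'\le t}Q(t')\lesssim t\,\bar e.\tag{7}$$
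The second bound follows from the first with $r\approx\sqrt t$ and the Poincaré inequality on $[1,2r]$.

Close pairs are rarer than (5) suggests. Let $K_L\ge0$ be $H-k^2\mathcal N-E_L$ compressed to the left half. Write $h$ for the Dirichlet lattice Laplacian, $(hf)_x=2f_x-f_{x+1}-f_{x-1}$, on the chain in use.

**Lemma 2.** *Let $k\ell$ be fixed, $K'=K$ or $K_L$, and $\langle\mathcal E\rangle_\psi\lesssim k^2$. Let $\phi=\Lambda(K'+\Lambda)^{-1}\psi$, where $\Lambda\le1$ and $\Lambda/k^2$ exceeds a large constant. Then*
$$\sum_xb_x^2\|C_x\phi\|^2\lesssim\Lambda^{3/2}.$$
*In particular, $\mu_x=\|C_x\Omega\|$ satisfies $\sum_xb_x^2\mu_x^2\lesssim k^3$.*

*Proof.* Let $u(x,y)^2=\sum_{\sigma\sigma'}\|c_{y\sigma'}c_{x\sigma}\phi\|^2$, and define $u^\psi$ likewise. Apply $c_{y\sigma'}c_{x\sigma}$ to $(K'+\Lambda)\phi=\Lambda\psi$, commute $K'$ to the left, and take the scalar product with $c_{y\sigma'}c_{x\sigma}\phi$. The operator $K'$, the potential in $W$ and all interactions are nonnegative. Keeping only the on-site interaction of the pair gives an inequality of Kato's type [11]:
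$$(h_x+h_y+U\delta_{xy}+\Lambda-2k^2)\,u\le\Lambda u^\psi.\tag{8}$$

Let $u_r$ be the $\ell^2$ norm in $x$ of $\beta\big((x+r/2)/\ell\big)u(x,x+r)$. The two hops that change $r$ in the same way move the centre of the pair by $\pm\frac12$. The first-order changes of the weight cancel, so the Schur test bounds their sum by $2+O(k^2)$. Thus
$$\big(4+\tfrac12\Lambda+\tfrac12U\delta_{r0}\big)u_r-2u_{r+1}-2u_{r-1}\le\Lambda u^\psi_r.$$
Define $\kappa>0$ by $8(\cosh\kappa-1)=\Lambda$, and put $J=\Lambda\sum_re^{-\kappa|r|}u^\psi_r$. Summing over $r>r_0$ against $e^{-\kappa(r-r_0)}$ gives $u_{r_0+1}\le u_{r_0}+O(J)$ for $0\le r_0<R$. The inequality at $r=0$, with $u_{-1}=u_1$, then gives $u_0\lesssim J$. So $u_0,\dots,u_R\lesssim J$.

Divide the chain into blocks of length $1/k$. By Cauchy–Schwarz and (6),
$$J^2\lesssim\Lambda^{3/2}\sum_Bb_B^2\langle N_B^2\rangle_\psi\lesssim\Lambda^{3/2}k^{-2}\langle\mathcal E\rangle_\psi.$$
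Finally, $C_x$ is at most the number of pairs in $\Delta_x$. For $\Omega$, use $K_L\Omega=0$. ∎

***Spinless fermions and the initial state –*** We separate charge from spin, in the spirit of Ref. [8]. Label a basis state, with its creation operators ordered by site, by the set $\mathcal D$ of doubly occupied sites, the set $X$ of singly occupied sites, and an infinite spin word that is eventually $\uparrow$. The first $|X|$ letters are the spins on $X$ from left to right. The other letters are spectators.

Enlarge the space by allowing $X$ and $\mathcal D$ to overlap, and let $\Pi$ project on the states without overlap. Let $a_x$ remove $x$ from $X$ with the usual sign, leaving $\mathcal D$ and the word unchanged. These operators obey the canonical anticommutation relations exactly. Write $a^\dagger(f)=\sum_xf_xa_x^\dagger$, and extend $n_x$ as $a_x^\dagger a_x+2D_x$.

If $\Delta_x$ holds at most one particle, $e_x$ acts as $T_x^0=(\nabla a_x)^\dagger\nabla a_x$. We extend $e_x$ as $T^0_x+Y_x$, where
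$$Y_x=C_x(\Pi_xe_x\Pi_x-T_x^0)C_x$$
and $\Pi_x$ excludes overlaps in $\Delta_x$. The extended $H$ commutes with $\Pi$. On the range of $\Pi$ it is the original Hamiltonian, so the preceding bounds hold there, and (5) gives $T_x^0\lesssim\sum_{y\in\Delta_x}e_y$. We have
$$[H,a(f)]=-a(hf)+\sum_x[Y_x,a(f)].\tag{9}$$
The $Y_x$ are uniformly bounded. They commute with $a_z$ for $z>x+R$, because letters are counted from the left. The same construction applies to the left half alone.

Let $\|f\|_x$ be the norm of $f$ restricted to sites $\le x+R$, and put
$$d_x(f,\chi)=\sum_{y<z\text{ in }\Delta_x}\|(f_ya_z-f_za_y)\chi\|.$$

**Lemma 3.** *For all vectors $\chi,\phi$,*
$$\|C_xa(f)\chi\|\le\|f\|\,\|C_x\chi\|,\qquad\|C_xa^\dagger(f)\chi\|\le\|f\|\,\|C_x\chi\|+d_x(f,\chi),$$
$$|\langle\chi,[Y_x,a(f)]\phi\rangle|\lesssim\|C_x\phi\|\,\big(\|f\|_x\|C_x\chi\|+d_x(f,\chi)\big).$$
*Also $d_x(f,a(g)\chi)\le\|g\|\,d_x(f,\chi)$.*

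*Proof.* The first bound holds because $C_xa(f)=C_xa(f)C_x$. For the second, let $P_0$ project on an empty $\Delta_x$. Then
$$C_xa^\dagger(f)(1-C_x)=\sum_{y<z\text{ in }\Delta_x}a_y^\dagger a_z^\dagger P_0(f_ya_z-f_za_y).$$
For the third, restrict $f$ to sites $\le x+R$ and use $Y_x=C_xY_xC_x$ with the first two bounds. The last follows by anticommuting. ∎

Since $f_ya_z-f_za_y=f_y(a_z-a_y)-(f_z-f_y)a_y$, every term of $d_x$ contains a gradient. In particular, let $f_x=k^{1/2}F(k(x-1))$ with $F$ smooth and compactly supported. For a normalized $\phi$ in the range of $\Pi$ with $\langle\mathcal E\rangle_\phi\lesssim k^2$,
$$\sum_xd_x(f,\phi)^2\lesssim k^3.\tag{10}$$

Define $\gamma(t)$ by $\langle g,\gamma(t)f\rangle=\langle a^\dagger(f)a(g)\rangle_t$, so that $0\le\gamma\le1$. We regard it as an operator on $L^2(\mathbb R)$ in the variable $kx$, identifying lattice vectors with step functions. Since $N_p\ge1$, the value $k^2$ is at least the lowest one-particle level of the left half. We may therefore assume $kL\to\mathcal L\in[\pi,\infty]$.

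**Lemma 4.** *If $\mathcal L=\infty$, then $\gamma(0)\to P$ weakly. If $\mathcal L<\infty$, then $N_p$ is bounded, and $\gamma(0)$ tends to the projection on the lowest $N_p$ Dirichlet modes of $(-\mathcal L,0)$.*

*Proof.* Work on the left half with $\ell=1/k$, and put $\mathfrak h=h-k^2$ and $\gamma=\gamma(0)$. By (9) and Lemma 3, for every $f$,
$$0\le\langle a(f)\Omega,K_La(f)\Omega\rangle=-\mathrm{Re}\langle\mathfrak hf,\gamma f\rangle+O\big(\|f\|B(f)\big),\tag{11}$$
where $B(f)=\sum_x\mu_x\big(\|f\|_x\mu_x+d_x(f,\Omega)\big)$.

Take $f$ as in (10), with $F$ vanishing at the walls. If $\mathcal L<\infty$, sample $F$ with spacing $\mathcal L/(L+1)$ so that the walls match. Lemma 2 and (10) give $B(f)\lesssim k^3$.

Next, $\chi=\Pi a^\dagger(f)\Omega$ satisfies $0\le\langle\chi,K_L\chi\rangle=\langle\chi,[K_L,a^\dagger(f)]\Omega\rangle$. By Lemma 3 the $Y_x$ contribute $O\big(\sum_x(\mu_x+d_x)^2\big)$, summed over windows that reach or lie to the right of the support of $f$. This is again $O(k^3)$. Also $\|(1-\Pi)a^\dagger(f)\Omega\|^2\le\sum_x|f_x|^2\langle D_x\rangle\to0$.

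Divide by $k^2$. With the Dirichlet operator $\mathcal A=-\partial^2-1$, every weak limit $\gamma_0$ satisfies
$$\mathrm{Re}\langle\mathcal AF,\gamma_0F\rangle\le0\le\mathrm{Re}\langle\mathcal AF,(1-\gamma_0)F\rangle,$$
first for test functions and then on the domain of $\mathcal A$. If $F$ lies in the positive spectral subspace, $\langle e^{-s\mathcal A}F,\gamma_0e^{-s\mathcal A}F\rangle$ is nondecreasing in $s$ and tends to zero. Hence $\gamma_0F=0$. The same argument with $e^{s\mathcal A}$ gives $\gamma_0F=F$ on the negative subspace.

For $\mathcal L<\infty$, Lemma 1 bounds $N_p$. It also gives $\sum_x\langle T_x^0+D_x\rangle\lesssim k^2$, so $\mathrm{Tr}\,\gamma_0=N_p$ by compactness. This fixes the occupation of a possible zero mode. ∎

The relation $N_p\simeq kL/\pi$ for $\mathcal L=\infty$ is proved after Lemma 6, independently of parts (a)–(c).

To count transferred particles, cover $(0,M\sqrt t\,]$ by $M^2$ equal blocks with normalized indicators $f_i$, and put $N_M=\sum_ia^\dagger(f_i)a(f_i)$. This operator commutes with $N_+$ and has integer spectrum, and $N_M\le N_+$. The Poincaré inequality and (7) give, for fixed $M$ and large $t$,
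$$\langle N_+-N_M\rangle_t\lesssim(1+t/M^2)\,\bar e.\tag{12}$$

***The empty-lattice limit –*** Here very little charge crosses, so all errors must be small compared with $(k^2t)^{3/2}$. Take $\ell=1/k$. We first study the site next to the barrier.

**Lemma 5.** *The occupation $\nu=\langle n_0\rangle_\Omega$ satisfies*
$$\nu\simeq\frac2L\sum_{j=1}^{N_p}\Big(\frac{\pi j}L\Big)^2,$$
*which is of order $k^3$. Also $\langle D_0\rangle_\Omega\lesssim k^6$. If $\Lambda/k^2\to\infty$, then $\|1(K>\Lambda)a_0\Omega\|^2=o(\nu)$.*

*Proof.* For $\Omega$, inequality (8) gives $(h_x+h_y-2k^2)u\le0$. Hence $u\le e^2e^{-(h_x+h_y)/k^2}u$. By the method of images, for $|x|\le1/k$ the kernel of $e^{-h/k^2}$ is at most a constant times $k^2(1+|x|)(1+k|x'|)^{-4}$. Cauchy–Schwarz and (6) then give $u(x,y)\lesssim k^3(1+|x|)(1+|y|)$. So
$$\mu_x\lesssim k^3(1+|x|)^2.$$
For $|x|>1/k$ this already follows from Lemma 2. It includes the bound on $\langle D_0\rangle$.

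Let $p_s=e^{-sh}\delta_0$ for $s\le2/k^2$. Put $\rho=\sqrt{1+s}$ and $\omega_x=(1+|x|/\rho)^{-8}$. The method of images gives $|p_s(x)|+\rho|\nabla p_s(x)|\lesssim\rho^{-2}\omega_x^2$. Lemma 1 and the boundary condition at the barrier give
$$\sum_x\omega_x\big(\|\nabla a_x\Omega\|^2+\rho^{-2}\|a_x\Omega\|^2\big)\lesssim k^2.$$
Our two bounds on $\mu_x$ give $\sum_x\omega_x\mu_x^2\lesssim\min(k^3,k^6\rho^5)\le k^{9/2}\rho^{5/2}$. Therefore
$$\|p_s\|\lesssim\rho^{-3/2},\qquad B(p_s)\lesssim k\rho^{-2}\Big(\sum_x\omega_x\mu_x^2\Big)^{1/2}\lesssim k^{13/4}\rho^{-3/4}.$$

Fix $0<\epsilon<1$ and put $p=p_{\epsilon/k^2}$ and $f_s=e^{-s\mathfrak h}(\delta_0-p)$. By (11), for $s\le1/k^2$,
$$\frac d{ds}\langle f_s,\gamma f_s\rangle\ge-O\big(k^{13/4}(1+s)^{-9/8}\big).$$
The right side is integrable in $s$, and $\|f_{1/k^2}\|\lesssim\epsilon k^{3/2}$. It follows that
$$\|a_0\Omega-a(p)\Omega\|\lesssim\epsilon k^{3/2}+k^{13/8}.$$

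For fixed $\epsilon$, the function $k^{-3/2}p$ converges in $L^2$ after rescaling. Lemma 4 then shows that $k^{-3}\|a(p)\Omega\|^2$ tends to $(2/\mathcal L)\sum_{j\le N_p}q_j^2e^{-2\epsilon q_j^2}$ with $q_j=\pi j/\mathcal L$. For $\mathcal L=\infty$ the limit is $(2/\pi)\int_0^1q^2e^{-2\epsilon q^2}dq$. Moreover, (11) and Lemma 1 give $\langle a(p)\Omega,Ka(p)\Omega\rangle=O_\epsilon(k^5)$. Apply Markov's inequality and let $\epsilon\to0$. ∎

*Proof of (a).* Put $r=\sqrt t$, $H'=H-k^2\mathcal N-E_L$ and $\eta(t')=e^{-iH't'}\Omega-\Omega$. Then $i\dot\eta=H'\eta-S$, where
$$S=\sum_\sigma c_{1\sigma}^\dagger c_{0\sigma}\Omega=a_1^\dagger a_0\Omega+O(k^3)$$
in norm. Conservation of the norm and of $H'$ gives
$$\frac d{dt'}\|\eta\|^2=2\,\mathrm{Im}\langle S,\eta\rangle,\qquad\langle\eta,H'\eta\rangle=2\,\mathrm{Re}\langle S,\eta\rangle.\tag{13}$$

Let $\mathcal X=\sup_{t'\le t}\big(\|\eta\|^2/t+\langle\eta,(K+k^2)\eta\rangle\big)$. By Lemma 1, $\langle\mathcal E\rangle_\eta\lesssim\mathcal X$ and hence $\bar e\lesssim\mathcal X$. By (6), $\langle n_1\rangle_\eta\lesssim r\mathcal X$, so $|\langle S,\eta\rangle|\lesssim(\nu r\mathcal X)^{1/2}$. By (7), $\langle W\rangle_\eta\lesssim k^2t\mathcal X$. Since $K=H'+W+O(k^2)$, (13) yields $\mathcal X\lesssim(\nu r\mathcal X)^{1/2}+k^2t\mathcal X$. Thus
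$$\|\eta\|^2+Q\lesssim\nu r^3,\qquad\langle\mathcal E\rangle_\eta+\bar e\lesssim\nu r.\tag{14}$$

Choose $k^2\ll\Lambda\ll1/t$ and let $\chi=1(K\le\Lambda)a_0\Omega$. By Lemma 5, $\|\chi-a_0\Omega\|^2=o(\nu)$. By Lemma 1 and (6), $\langle\mathcal E\rangle_\chi\lesssim\Lambda\nu$, and $\langle n_x\rangle_\chi\lesssim\Lambda^{1/2}\nu$ for $|x|\lesssim r$.

For $f_x=F(x/r)$ with $F\in C_c^\infty(\mathbb R)$, equation (9) gives
$$i\frac d{dt'}\langle\chi,a(f)\eta\rangle=\langle\chi,a(hf)\eta\rangle-\nu\overline{F(0)}+o(\nu).$$
The error has three sources.

- The terms with $H'\chi$ and with $k^2$ are $O(\nu\Lambda t)$. Here we write $H'=K-W+O(k^2)$ and apply Cauchy–Schwarz to $W$.
- The $Y_x$ contribute $O\big(\nu(\Lambda^{1/2}r+\Lambda^{1/4})\big)$, by Lemma 3, (5) and (14).
- In the source term, $a(f)a_1^\dagger=\bar f_1-a_1^\dagger a(f)$. The second part contributes $O(\nu\Lambda^{1/4}r^{1/2})$, and the $O(k^3)$ part of $S$ contributes $O(r^{1/2}k^{9/2})$.

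Consider $\alpha(s,\xi)=\langle\chi,a_{r\xi}\eta(st)\rangle/(\nu r)$. By (14) it is bounded in $L^2(\mathbb R)$ and locally in $H^1$. For each $s$ it therefore converges locally uniformly to the solution of
$$i\partial_s\alpha=-\partial_\xi^2\alpha-\delta(\xi),\qquad\alpha(0)=0.$$
This solution is even in $\xi$, and $|\hat\alpha(1,q)|=2|\sin(q^2/2)|/q^2$. The first identity in (13) now gives
$$\frac{\|\eta(t)\|^2}{\nu r^3}\to2\int_0^1\mathrm{Im}\,\alpha(s,0)\,ds=\|\alpha(1)\|^2.$$
Expanding the square, we find
$$\limsup\frac{\|\eta(t)-r\,a^\dagger(f)\chi\|^2}{\nu r^3}\le\|\alpha(1)-F\|^2.$$

Since $\|a(f_i)\chi\|^2=o(\nu)$, we may anticommute $a(f_i)$ through $a^\dagger(f)$ to evaluate $\langle N_M\rangle_t=\sum_i\|a(f_i)\eta\|^2$. Let $F\to\alpha(1)$ in $L^2$, and then let $M\to\infty$ using (12). The result is
$$\frac{Q(t)}{\nu t^{3/2}}\to\int_0^\infty|\alpha(1,\xi)|^2d\xi=\frac1\pi\int_{\mathbb R}\frac{\sin^2(q^2/2)}{q^4}\,dq=\frac{\sqrt2}{3\sqrt\pi}.$$
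Inserting $\nu$ from Lemma 5 proves (a). ∎

***From the ELL to the IVL –*** We now prove (b). Choose $k\ell$ fixed and larger than $\tau$. Lemma 2 does not apply to $\psi(t')$ itself, so we use $\phi=\Lambda(K+\Lambda)^{-1}\psi(t')$ with $\Lambda=k^{3/2}$.

Lemma 1 gives $\langle\mathcal E\rangle_\phi\lesssim k^2$ and $\|\phi-\psi\|^2\le\langle K\rangle/\Lambda\lesssim k^{1/2}$. Moreover,
$$i\dot\phi-H\phi=(K+\Lambda)^{-1}[H,K]\phi.$$
Because $\pm i[H,K]\lesssim k^2(K+k^2)$, the right side has norm $O(k^3\Lambda^{-1/2})=O(k^{9/4})$.

Let $f,g$ be as in (10). Lemmas 2 and 3 give
$$\sum_x\big|\langle\phi,[Y_x,a^\dagger(f)a(g)]\phi\rangle\big|\lesssim\Lambda^{3/2}+k^3\lesssim k^{9/4}.$$
Integrating over times of order $k^{-2}$, we obtain
$$\langle g,[\gamma(t)-\gamma(0)]f\rangle=-i\int_0^t\langle g,[h,\gamma(t')]f\rangle\,dt'+O(k^{1/4}).$$
The matrix elements are thus asymptotically equicontinuous in $k^2t$, and every weak limit solves $i\partial_\tau\gamma=[-\partial^2,\gamma]$. The limit is a bounded operator, so this equation extends to $H^2$ test functions and has a unique solution. By Lemma 4 the solution is $\gamma_\tau$.

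Since $\bar e\lesssim k^2$, (12) gives $Q(t)\to\mathrm{Tr}\,1_+\gamma_\tau$. A fermionic state whose one-body matrix is a projection is the corresponding Slater state. Hence all correlation functions of the $a$ fields converge, and so does the distribution of $N_M$. By (12), the probability that $N_+\ne N_M$ is $O(M^{-2})+o(1)$. This gives the determinant.

It remains to evaluate the trace, which is a free-particle calculation of the kind done in Refs. [4,5]. We have $P=\frac2\pi\int_0^1|\psi_q\rangle\langle\psi_q|\,dq$, with $\psi_q=1_{\xi<0}\sin q\xi$. Since $(-\partial^2-q^2)\psi_q=q\delta$,
$$e^{i\tau\partial^2}\psi_q=e^{-iq^2\tau}\Big[\psi_q-iq\int_0^\tau e^{iq^2s}G_s\,ds\Big],\qquad G_s(\xi)=\frac{e^{i\xi^2/4s}}{\sqrt{4\pi is}}.$$
Only the second term is present for $\xi>0$, and it is even. Therefore
$$\mathrm{Tr}\,1_+\gamma_\tau=\frac1\pi\int_0^1q^2dq\int_0^\tau\!\!\int_0^\tau e^{iq^2(s-s')}G_{s-s'}(0)\,ds\,ds'.$$
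The derivative in $\tau$ is $\pi^{-3/2}\int_0^1q^2dq\int_0^\tau\cos(q^2s-\pi/4)\,s^{-1/2}ds$. Substituting $u=q^2s$ and integrating over $q$ gives (2). ∎

***The infinite-volume limit –*** For $k^2t\to\infty$ we use conservation laws, together with a local lower bound on the energy.

Call a translation-covariant, finite-range, self-adjoint and number-conserving density $g_x$ *admissible* if it has the following two properties.

- It is a spin-independent quadratic form in the $\nabla c$, with symbol $p^2+O(p^3)$, plus normal-ordered terms of degree at least four.
- For some $c>0$, $\sum_xg_x\ge cH$ on states of finite support in $\mathbb Z$.

The density $e_x$ is admissible.

**Lemma 6.** *Fix an admissible $g$, real numbers $w,m$, and $A\ge8$. For small $k$, in every state and on every block $B$ of $\lceil A/k\rceil$ sites,*
$$\sum_{x\in B}\langle g_x-wkj_x+(w^2-m^2)k^2n_x\rangle\ge-\frac{2|m|^3}{3\pi}k^3|B|-k^2-O\Big(\sum_{x\in\partial B}\langle e_x+k^2n_x\rangle\Big).$$
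*Here $\partial B$ consists of the sites within $2/k$ of the ends of $B$, and the implied constant does not depend on $A$.*

*Proof.* Localize to $B$ with a cutoff that rises linearly over $1/k$ sites at each end. By (5), this changes the left side only by the last term. It remains to bound the lowest eigenvalue $k^2\varepsilon_k$ of the total operator compressed to $B$.

That operator is at least $cH/2-O(k^2)\mathcal N$, and $\varepsilon_k\le0$. By (6), its ground state has a bounded particle number $n$ and $\langle H\rangle\lesssim k^2$. Double occupancy therefore has vanishing weight. The rest of the wave function lives on $x_1<\dots<x_n$, and its Dirichlet form is at most $\sum_x\langle T_x^0\rangle\lesssim k^2$. After rescaling, it converges in $L^2$ to a normalized spin-valued $H_0^1$ function on the simplex $0<\xi_1<\dots<\xi_n<A$.

Test the eigenvalue equation against smooth functions supported inside the simplex. Terms of degree four or more annihilate these functions. So $\lim\varepsilon_k$ is a Dirichlet eigenvalue of $\sum_i[(-i\partial_i-w)^2-m^2]$. Such an eigenvalue is a sum of distinct numbers $(\pi j/A)^2-m^2$ with $j\ge1$, and is at least $-2|m|^3A/3\pi$. ∎

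When Lemma 6 is averaged over the position of $B$, Lemma 1 makes both errors of relative size $1/A$. As a first use, let $kL\to\infty$ and take $g=e$, $w=0$ and $m>0$ in the state $\Omega$. Then
$$E_L-(m^2-1)k^2N_p\ge-\frac{2m^3}{3\pi}k^3L-o(k^3L).$$
A fully polarized Fermi sea has interaction energy $O(k^4L)$, so $E_L\le-\frac2{3\pi}k^3L+o(k^3L)$. Letting $m\to1$ from both sides gives $N_p\simeq kL/\pi$.

From now on $v=0$. Momentum is not conserved on the lattice, but Shastry's charge [12] can replace it. Put
$$S_r^\sigma(x)=c^\dagger_{x+r,\sigma}c_{x\sigma}+\mathrm{h.c.},\qquad A_r^\sigma(x)=ic^\dagger_{x+r,\sigma}c_{x\sigma}+\mathrm{h.c.},\qquad M_x^\sigma=1-n_{x\sigma}-n_{x+1,\sigma}.$$
With $\bar\sigma$ the opposite spin, the charge density is $q_x=\sum_\sigma[A_2^\sigma(x)+UA_1^\sigma(x)M_x^{\bar\sigma}]$. Away from the ends of the chain, $\dot M_x^\sigma=A_1^\sigma(x+1)-A_1^\sigma(x-1)$ and
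$$\dot A_r^\sigma(x)=S^\sigma_{r+1}(x)-S^\sigma_{r+1}(x-1)+S^\sigma_{r-1}(x)-S^\sigma_{r-1}(x+1)-U(n_{x+r,\bar\sigma}-n_{x\bar\sigma})S_r^\sigma(x).$$
Using $(n_{x+1,\sigma}-n_{x\sigma})M^\sigma_x=0$, these give $\dot q_x=\mathcal P_{x-1}-\mathcal P_x$, where
$$\mathcal P_x=\sum_\sigma[S_1^\sigma(x+1)-S_3^\sigma(x)]+U\Big\{2n_{x+1}-4D_{x+1}-\sum_\sigma\big[S_2^\sigma(x)M^{\bar\sigma}_{x+1}+A_1^\sigma(x)A_1^{\bar\sigma}(x+1)\big]\Big\}.$$
Define the stress $g_x$ by
$$(8+4U)g_x=\mathcal P_x+(n_x-n_{x+1}-n_{x+2}+n_{x+3})+U(n_x-2n_{x+1}+n_{x+2}).$$
The added terms are second differences. They make the quadratic part of $g_x$ a form in the $\nabla c$, with symbol $p^2+O(p^4)$.

**Lemma 7.** *For every $U>0$, $\sum_xg_x\ge-H/2$. Hence $(4g+3e)/7$ is admissible.*

*Proof.* The first sum in $\mathcal P_x$ has symbol $8\sin^2p\cos p\ge-(2-2\cos p)$. Its total is therefore at least $-\sum_xT_x$.

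For the braces, put $\Gamma=n_{x\sigma}+n_{x+2,\sigma}-S_2^\sigma(x)$, so that $0\le\Gamma\le2$. Then
$$\Gamma M^{\bar\sigma}_{x+1}\ge-2n_{x+1,\bar\sigma}n_{x+2,\bar\sigma}\ge-(\nabla c_{x+1,\bar\sigma})^\dagger\nabla c_{x+1,\bar\sigma},$$
$$A_1^\sigma(x)A_1^{\bar\sigma}(x+1)\le(n_{x\sigma}+n_{x+1,\sigma})(n_{x+1,\bar\sigma}+n_{x+2,\bar\sigma}).$$
The terms linear in $n$ cancel in the sum over $x$. The remaining products of densities are
$$\sum_\sigma(n_{x+2,\sigma}-n_{x+1,\sigma})(n_{x+1,\bar\sigma}+n_{x+2,\bar\sigma})=2D_{x+2}-2D_{x+1},$$
which also sum to zero. So the braces sum to at least $-\sum_x(T_x+4D_x)$. Altogether,
$$(8+4U)\sum_xg_x\ge-\sum_x[(1+U)T_x+4UD_x]\ge-(4+2U)H.\qquad∎$$

*Proof of (c).* We adapt the relative-energy argument for the uniqueness of rarefaction waves [13]. Put $\ell=kt$, $\xi=x/\ell$ and $s=t'/t$. By Lemma 1, the expectations $\langle n_x\rangle/k$, $\langle j_x\rangle/k^2$, $\langle e_x\rangle/k^3$ and $\langle g_x\rangle/k^3$ have weak limits $n,j,e,g$. These are measures in $\xi$ for almost every $s\in(0,1)$.

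Lemma 1, applied with length $As\ell$, shows that their mass on $\xi>-As$ is $O_A(s)$ for each $A\ge1$. By (7), no particles are lost at $\xi=+\infty$. The limits have three further properties.

*(i) Conservation laws.* The operator $q_x-(2+U)j_x$ is a difference of neighbouring currents plus terms bounded by the local energy. It vanishes on the scale $k^2$ after smearing. Since $\ell/L\to0$, the ends of the chain play no role, and
$$\partial_sn+\partial_\xi j=0,\qquad\partial_sj+4\partial_\xi g=0.$$

*(ii) Local lower bounds.* By Lemmas 6 and 7, both $X=e$ and $X=(4g+3e)/7$ satisfy
$$X-wj+(w^2-m^2)n+\frac{2|m|^3}{3\pi}\,d\xi\ge0.\tag{15}$$
This holds for constant $w,m$, and hence for continuous functions $w,m$.

*(iii) Energy inequality.* Let $\zeta$ be smooth and nondecreasing, zero near $-\infty$ and one for $\xi\ge-3$. Then
$$\int\zeta\,(e-n)\le-\frac2{3\pi}\int_{\xi<0}\zeta\,d\xi.\tag{16}$$
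To see this, let $E(z)$ be the minimum of $H-k^2\mathcal N$ on sites $x\le z$, where $z<0$ is of order $\ell$. Adding a polarized Fermi sea on $(z,0]$ gives $E_L\le E(z)-\frac2{3\pi}k^3|z|+o(k^3\ell)$. On the other hand, $\langle H-k^2\mathcal N\rangle_{t'}=E_L$ at all times. Localizing $\psi(t')$ to $x\le z$ with a ramp of length $1/k$ gives
$$E(z)\le E_L-\sum_{x>z}\langle e_x-k^2n_x\rangle_{t'}+O\Big(\sum_{|x-z|\le2/k}\langle e_x+k^2n_x\rangle_{t'}\Big).$$
Add the two inequalities and average over $z$ with weight $\zeta'(z/\ell)/\ell$. The last term becomes $O(k^2)=o(k^3\ell)$, and (16) follows.

Now let $p=\max(-1,\min(1,\xi/2s))$. Use (15) with $w=(1+p)/2$ and $m=(1-p)/2$ to define the nonnegative measure
$$\mathcal R=e-\tfrac12(1+p)j+pn+\frac{(1-p)^3}{12\pi}\,d\xi.$$
Letting $\zeta\uparrow1$ in (16) gives
$$0\le\int\mathcal R\le Z(s):=\int(1+p)\Big(n-\frac j2\Big)-\frac{2s}{3\pi},\qquad Z(s)=O(s).$$
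The conservation laws give
$$Z'(s)=-\frac1s\int_{|\xi|<2s}\Big[g-\tfrac12(1+p)j+pn+\frac{(1-p)^3}{12\pi}\,d\xi\Big].$$
By (15) for $X=(4g+3e)/7$, the bracket is at least $-\frac34\mathcal R$. Hence $Z'\le3Z/(4s)$ in the sense of distributions.

Two approximations justify this step. The weight $1+p$ is cut off at large $\xi$, at a cost that vanishes because the measures have finite mass there. Its corners are smoothed by functions of $\xi/2s$ whose derivatives lie in $[0,1]$ and are supported in $[-1,1]$, which preserves the inequality.

Integrating from zero gives $\sup_sZ/s\le\frac34\sup_sZ/s$. Thus $Z=0$ and $\mathcal R=0$. So (15) for $X=e$ is an equality at our choice of $w$ and $m$. Varying $m$ gives
$$n=\frac{1-p}{2\pi}\,d\xi.$$
The continuity equation makes the smeared densities equicontinuous in $s$, so the convergence holds also at $s=1$. Therefore $Q(t)/(k^2t)\to\int_0^\infty n=1/2\pi$. ∎

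***The role of interactions –*** Part (c) includes the true IVL. Given $\epsilon>0$, fix any sufficiently small $k$, and let first $L\to\infty$ and then $t\to\infty$. Every limit point of $Q(t)/t$ lies within $\epsilon k^2$ of $k^2/2\pi$. The Hubbard chain thus carries a nonzero ballistic current at fixed density.

At $U=0$, the same $N_p$ particles fill two Fermi seas of momentum $k/2$, where $k=\pi N_p/L$. Their total current is $k^2/4\pi$ to leading order [2]. Any fixed repulsion therefore doubles the dilute current, and the limits $U\to0$ and $k\to0$ do not commute. Ref. [1] found a reduced current in Hartree–Fock theory at complete filling. Our theorem does not cover that regime, but it shows that the effect has the opposite sign at low filling.

The result has three limitations. The initial state is selected by a chemical potential, and we give no rate of convergence. In addition, part (c) uses a conserved charge of the Hubbard chain. For other interactions we obtain the plateau only by taking $\tau\to\infty$ after the limit in (b).

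In summary, the charge released by a dilute repulsive lattice gas is independent of the interaction to leading order. The averaged current falls as $N^{-5/2}$ in the ELL and crosses over to a plateau at $N_p\sim\sqrt N$. In the Hubbard chain the plateau persists in the IVL. Equations (3) and (4) contain no adjustable parameter and can be tested by counting the atoms in the right half of the lattice.
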